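\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sl}{S_{\rm loc}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\title{Loop-level scattering amplitudes in nonlocal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonlocal theories obtained from a local one by adding terms quadratic in its equations of motion are known to share its tree amplitudes. We extend the comparison to all loop orders. The regularized nonlocal theory is equivalent to the local theory with one extra interaction of order $\hbar$. Its vertices are entire, and on shell it equals $\frac12\Tr H(\Delta)$, where $\exp H(\Delta)$ is the form factor. For nonlocal gravity in four dimensions, we obtain the one-loop correction to every $n$-graviton amplitude as a contour integral, and the all-plus four-graviton amplitude in closed form. The latter determines $H$ uniquely, so that the agreement with general relativity always ends at one loop.
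\end{abstract}

\section{Introduction}\label{intro}

Nonlocal quantum gravity (NLQG) modifies the Einstein--Hilbert action by entire form factors, chosen so that the graviton propagator decays faster in the ultraviolet and acquires no new poles \cite{Kra,Kuz,Tom,Mod11}. Its graviton tree amplitudes are nevertheless those of general relativity. This was shown in \cite{Dona}, both by a four-point calculation and by means of a field redefinition due to Anselmi \cite{Ans}. Modesto and Calcagni \cite{MC} extended the result to the theories of \cite{Mod21}, which include matter and in which the form factor is a function of the Hessian of a local action. In this class, all $n$-point tree amplitudes equal the local ones. If scattering can detect the nonlocality at all, it must do so through loops.

Much less is known there. Power counting was developed in \cite{CGMPR}, and Cutkosky rules for entire vertices in \cite{PS,BM}. One-loop calculations exist for scalar models with a modified propagator \cite{KT}, for corrections to the Newton potential \cite{PMS,Newton} and for the ultraviolet divergences of infinite-derivative gravity \cite{KMR}. The full one-loop effective action of NLQG is listed as an open problem in \cite{CM24}, and the high-energy behaviour of the amplitudes is left open in \cite{KMR}. We know of no earlier result for the finite part of a loop amplitude of gravitons in these theories.

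The proofs in \cite{MC} do not reach loops. One of them uses classical solutions. The other uses a redefinition given as a power series in the form factor, and this series diverges at large loop momenta already for a free field.

In this paper, after fixing the framework (section \ref{frame}), we construct a redefinition that is entire in all momenta and use it to compare the two theories at every loop order (section \ref{redef}). The theorem of \cite{MC} is the zero-loop case. At one loop the difference is a single trace (section \ref{oneloop}), which we evaluate for a scalar field (section \ref{scalar}) and for gravity (section \ref{grav}).

Several of our tools are established ones. The invariance of the S-matrix under changes of variables goes back to \cite{KOS,tHV} and is discussed for nonlocal changes in \cite{CFH}. That a Jacobian can survive dimensional regularization when higher derivatives are kept in the propagator is noted in \cite{CPV,CFH}. The factorization of determinants on Einstein backgrounds is familiar from higher-derivative gravity \cite{FT}, and our expansions of traces are those used for the spectral action \cite{CC,vS}. We also take as input the graviton amplitudes with a massive particle in the loop \cite{DN,BKZ}.

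\section{The nonlocal theory and its form factors}\label{frame}

We work in Euclidean signature and continue the external momenta at the end, as is customary in nonlocal theories \cite{Efi,PS,BM}. Let $\Sl(\Phi)$ be a local action for bosonic fields, with a translation-invariant solution at $\Phi=0$. Gauge transformations, if present, act affinely on $\Phi$. For the metric we therefore write $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$. Given an invariant, nondegenerate, ultralocal metric $(\cdot,\cdot)$ on field space, the equations of motion (EoMs) $E$ and the symmetric Hessian $\Delta$ are defined by
\be\label{taylor}
\Sl(\Phi+\xi)=\Sl(\Phi)+(E,\xi)+\tfrac12(\xi,\Delta\xi)+O(\xi^3)\,.
\ee
The theory of \cite{Mod21,MC} is
\be\label{action}
S=\Sl+\big(E,F(\Delta)E\big)+\cV\,,\qquad F(z)=\frac{e^{H(z)}-1}{2z}\,,
\ee
where $H$ is entire, $H(0)=0$, and $\cV$ is a local invariant at least cubic in $E$. We will also need
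\be\label{Aq}
A(z)=e^{H(z)/2}\,,\qquad q(z)=\frac{A(z)-1}{z}\,,\qquad\text{so that}\qquad F=q+\tfrac12 zq^2\,.
\ee
The functions $F$, $q$, $A$ and $1/A$ are all entire.

Functionals, maps and operators are understood as formal power series in $\Phi$. We call them \emph{regular} if their momentum-space vertices are entire. Regularity is preserved by products, transposition, functional differentiation and substitution of a regular map vanishing at $\Phi=0$. An operator whose value at $\Phi=0$ has an entire inverse has a regular inverse, by the Neumann series. The same holds, by iteration, for a map whose linear part has an entire inverse. Finally, write $\Delta=K+u$ with $K=\Delta|_{\Phi=0}$. For entire $f$, the operator
\be\label{cauchy}
f(\Delta)=\sum_{j\geq0}\oint\frac{dw}{2\pi i}\,f(w)\,\frac1{w-K}\left(u\,\frac1{w-K}\right)^{j}
\ee
is regular, because for momenta in a bounded complex set the contour can be a fixed large circle. The symbol $O(E^r)$ will always denote a regular expression with $r$ explicit factors of $E$.

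Two further assumptions are needed only when loop integrals are evaluated. First, $H$ is \emph{admissible}: for some integer $\gamma\geq0$ it has an asymptotic expansion
\be\label{adm}
H(z)\sim\gamma\ln z+\sum_{j\geq0}c_jz^{-j}\,,\qquad z\to\infty\,,
\ee
in a sector around the positive real axis. This includes the form factors of Kuz'min and Tomboulis \cite{Kuz,Tom},
\be\label{ein}
H(z)=\alpha\int_0^{p(z)}dw\,\frac{1-e^{-w}}{w}\,,\qquad \gamma=\alpha\deg p\,,
\ee
where $\alpha>0$ and $p$ is a real polynomial with $p(0)=0$ and positive leading coefficient. Second, there are masses $m_a$ such that
\be\label{Kcond}
K(k)\prod_a\left[K(k)-k^2-m_a^2\right]=0\,.
\ee
This holds for canonically normalized scalars (which we take to be massive), for Yang--Mills fields with unbroken gauge group, for Einstein gravity with the field-space metric of section \ref{grav}, and for these systems minimally coupled to each other.

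\section{An entire field redefinition and amplitudes at all loops}\label{redef}

For a free field, the map that turns $\Sl$ into $S$ is multiplication by $\sqrt{1+2KF(K)}$. Its expansion in powers of $F$ diverges when $|e^{H(K)}-1|>1$, although the function itself is the entire function $A(K)$. We avoid this expansion by iterating in powers of $E$ instead.

\begin{thm}\label{th1}
There is a regular map
\be\label{T}
T(\Phi)=\Phi+q(\Delta)E+O(E^2)\,,
\ee
with a regular inverse and commuting with gauge transformations, such that $S(\Phi)=\Sl(T(\Phi))$.
\end{thm}

\noindent{\bf Proof.} Put $T_2=\Phi+q(\Delta)E$. From (\ref{taylor}) and (\ref{Aq}),
\be
\Sl(T_2)=\Sl+\big(E,[q(\Delta)+\tfrac12\Delta q(\Delta)^2]E\big)+O(E^3)=S+O(E^3)\,.
\ee
Suppose that, for some $r\geq2$, we have found $T_r=T_2+O(E^2)$ with
\be
S-\Sl(T_r)=(E,Y_r)\,,\qquad Y_r=O(E^r)\,.
\ee
Define $T_{r+1}=T_r+\eta$, where $\eta=A(\Delta)^{-1}Y_r$. Since $E+\Delta q(\Delta)E=A(\Delta)E$, expanding around $\Phi$ gives
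\be
\Sl(T_r+\eta)-\Sl(T_r)=\big(A(\Delta)E,\eta\big)+O(E^2\eta)+O(\eta^2)=(E,Y_r)+O(E^{r+2})\,.
\ee
Here we used the symmetry of $A(\Delta)$ and $2r\geq r+2$. Transposing one factor of $E$, we can write the new remainder as $(E,Y_{r+1})$ with $Y_{r+1}=O(E^{r+1})$. This completes the induction.

As $E$ vanishes at $\Phi=0$, the $r$-th step changes only terms of order $r$ or higher in the fields. Each vertex of the limit $T$ is thus a finite sum of entire functions. The linear part of $T$ is $A(K)$, so $T^{-1}$ is regular. Every step is covariant, hence $T(\Phi)-\Phi$ is a tensor and $T$ commutes with affine gauge transformations. \qedsymbol

\medskip
Let $\chi=T(\Phi)$ and let $T'=\delta T/\delta\Phi$. Equation (\ref{T}) implies
\be\label{onshell}
T'=A(\Delta)+O(E)\,,\qquad E(\chi)=[A(\Delta)+O(E)]\,E(\Phi)\,.
\ee
The operator in brackets has a regular inverse. Therefore $O(E)$ means the same in both sets of variables, and $\Phi=\chi+O(E)$.

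In a gauge theory, let $C(\chi)$ be the gauge condition of the local theory. In the nonlocal theory we choose the condition $C(T(\Phi))$. Since $T$ commutes with gauge transformations, the whole gauge-fixed action, Faddeev--Popov term included, is then the local one evaluated at $T(\Phi)$. An infrared regulator can be carried along in the same way. We take the gauge independence of on-shell amplitudes as standard, and check our one-loop result in the usual background gauge in appendix \ref{appB}.

Dropping field-independent constants in all traces, define
\be\label{J}
J(\chi)=\Tr\ln T'(\Phi)\big|_{\Phi=T^{-1}(\chi)}\,.
\ee

\begin{thm}\label{th2}
For every polynomial $\cO$ and to all orders in $\hbar$,
\be\label{master}
\big\langle\cO(\Phi)\big\rangle_{S}=\big\langle\cO(T^{-1}(\chi))\big\rangle_{\Sl+\hbar J}
\ee
holds as an identity between Feynman integrands, up to relabellings of the loop momenta. In any regularization that permits such relabellings, $S$ and $\Sl+\hbar J$ have the same $n$-point amplitudes. The vertices of $J$ are one-loop integrals with entire integrands, and
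\be\label{JH}
J=\tfrac12\Tr H(\Delta)+O(E)\,.
\ee
\end{thm}

\noindent{\bf Proof.} The linear substitution $\varphi=A(K)\Phi$ only moves factors of $A(K)$ between propagators and vertices. In the new variable, $T=\varphi+N(\varphi)$ with $N=O(\varphi^2)$. Set
\be
U_\tau=\varphi+\tau N\,,\qquad X_\tau=(U_\tau')^{-1}N\,,\qquad \rho(\chi)=\cO(T^{-1}(\chi))\,e^{-\Sl(\chi)/\hbar-J(\chi)}\,,
\ee
with $\Sl$ gauge-fixed where necessary. Differentiating $N=U_\tau'X_\tau$ with respect to $\varphi$ and taking a trace, we find
\be
\Tr[(U_\tau')^{-1}N']=X_\tau^i\,\partial_i\ln\det U_\tau'+\partial_iX_\tau^i\,,\qquad \partial_i=\delta/\delta\varphi^i\,.
\ee
It follows that
\be\label{div}
\partial_\tau\big[\det U_\tau'\;\rho(U_\tau)\big]=\partial_i\big[\det U_\tau'\;\rho(U_\tau)\,X_\tau^i\big]\,.
\ee
At each order in $\hbar$, the brackets are a fixed Gaussian times a polynomial in $\varphi$ and $\tau$. The integral of the right-hand side vanishes by Wick's theorem. Hence $\int\cD\varphi\,\det U_\tau'\,\rho(U_\tau)$ does not depend on $\tau$. At $\tau=0$ it is the unnormalized right-hand side of (\ref{master}). At $\tau=1$ the determinant cancels $e^{-J}$, and Theorem \ref{th1} gives the left-hand side. Dividing by the case $\cO=1$ proves (\ref{master}). We have used only the Leibniz rule, Wick's theorem and the cyclicity of the trace, and in momentum space these require no more than relabelling loop momenta.

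We pass to amplitudes by the usual argument \cite{KOS,CFH}. Since $T^{-1}$ and the integrands of $J$ are regular, a diagram has a one-particle pole in an external momentum only when a single propagator of $\chi$ separates that source from the rest. The part of the diagram on the side of the source sums to a factor $1+O(\hbar)$ on shell, because $A(0)=1$. The same factor appears squared in the residue of the two-point function, so it cancels in the LSZ formula. Equality at Euclidean momenta implies equality of the analytic continuations.

Lastly, $T'$ and its inverse are regular, so the integrands of $J$ are entire. By (\ref{onshell}), $\Tr\ln T'=\Tr\ln A(\Delta)+O(E)$. By cyclicity,
\be
\delta\Tr\ln A(\Delta)=\Tr[A(\Delta)^{-1}A'(\Delta)\,\delta\Delta]=\tfrac12\,\delta\Tr H(\Delta)\,.
\ee
Replacing $\Phi$ with $\chi$ costs only $O(E)$, which proves (\ref{JH}). \qedsymbol

\medskip
Thus the difference between the nonlocal and local $L$-loop amplitudes is a sum of diagrams of the \emph{local} theory with $j\geq1$ vertices from $J$ and $L-j$ loops. For $L=0$ there are no such diagrams, which is the result of \cite{MC}.

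For scalar fields and admissible $H$, appendix \ref{appA} gives a regularization in which both sides of (\ref{master}) converge absolutely at every order and the vertices of $J$ are entire after integration. The same appendix shows that dimensional regularization meets the requirements at one loop, also for gauge fields and gravity.

\section{One-loop amplitudes from the trace of the form factor}\label{oneloop}

For a functional $W$, let $\cM_n[W]$ be the coefficient of $\hbar$ in the $n$-point tree amplitude of $\Sl+\hbar W$. It is a finite sum of trees of the local theory, each containing one vertex of $W$.

\begin{thm}\label{th3}
Assume (\ref{adm}) and (\ref{Kcond}). In dimensional regularization, the one-loop amplitudes of the theory (\ref{action}) are
\be\label{one}
\cM_n^{(1)}=\cM_{n,\rm loc}^{(1)}+\cM_n[W_H]\,,\qquad W_H=\tfrac12\Tr H(\Delta)\,,
\ee
up to a rescaling of the unit of length, of order $\hbar$, when gravity is present. The vertices of $W_H$ are entire, and the result does not depend on $\cV$.
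\end{thm}

\noindent{\bf Proof.} By Theorem \ref{th2}, the difference at one loop is $\cM_n[J]$, and $J=W_H+(E,Y)$ with $Y$ covariant. By appendix \ref{appA}, both $W_H$ and $Y$ are regular after the loop integration. The substitution $\chi\to\chi-\hbar Y(\chi)$ removes $\hbar(E,Y)$ from the action up to $O(\hbar^2)$, and does not change the amplitudes. Its constant part $Y(0)$ only displaces the vacuum. For a massive scalar this is the usual tadpole shift. For the metric, $Y_{\mu\nu}(0)\propto\delta_{\mu\nu}$, which is a change of the unit of length. \qedsymbol

\medskip
If $H$ were expanded in powers of $\Delta$ under the loop integral, every term of $W_H$ would be scaleless, and one would conclude that the amplitudes agree. This exchange of sum and integral is not allowed, and we will see that its conclusion is false.

To evaluate the trace, suppose that $K=k^2+m^2$ is a multiple of the identity. Take the trace of (\ref{cauchy}), integrate by parts in $w$ and combine the denominators with Feynman parameters. This gives
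\be\label{trace}
\Tr f(K+u)=\sum_{j\geq1}\frac1j\int\frac{d^Dk}{(2\pi)^D}\,{\rm tr}[u_1\cdots u_j]\int d^{j-1}x\;f^{(j)}\Big(\sum_{i=1}^jx_i\,[(k+P_i)^2+m^2]\Big)\,.
\ee
Here $u_i$ are the momentum-space kernels of $u$, $P_i$ are the partial sums of the momenta they inject, and $d^{j-1}x=\prod_idx_i\,\delta(1-\sum_ix_i)$ with $x_i\geq0$. The integrals over the injected momenta, which sum to zero, are implicit.

\section{A scalar-field example}\label{scalar}

Let $\Sl=\int d^4x\,[\frac12(\partial\phi)^2+\frac12m^2\phi^2+U(\phi)]$, with $U=O(\phi^3)$ a polynomial. Then $u=U''(\phi)$ does not depend on $k$. After a shift of $k$, the argument in (\ref{trace}) becomes $k^2+Q$, where
\be
Q=m^2+\sum_{a<b}x_ax_b\,(P_a-P_b)^2\,.
\ee
For admissible $f$ and $j\geq3$, two integrations by parts give
\be\label{radial}
\int\frac{d^4k}{(2\pi)^4}\,f^{(j)}(k^2+Q)=\frac1{16\pi^2}\int_0^\infty dy\,y\,f^{(j)}(y+Q)=\frac{f^{(j-2)}(Q)}{16\pi^2}\,.
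\ee
For $j=2$ this holds up to a divergent constant, as one sees by differentiating in $Q$. The term $j=1$ is a constant times $\int U''$. These constants renormalize the polynomial potential.

The local one-loop effective action is given by the same formula with $f=\ln$. Hence, for any number of legs, the nonlocal amplitude follows from the local one by the replacement
\be\label{rule}
\ln Q\;\longrightarrow\;\ln Q+H(Q)
\ee
in the Feynman-parameter integrals, with triangles, boxes and higher polygons written as derivatives of $\ln Q$. For $U=\lambda\phi^4/4!$ and $Q_v=m^2-x(1-x)v$, we obtain
\be\label{phi4}
\cM_4=-\lambda-\frac{\lambda^2}{32\pi^2}\sum_{v=s,t,u}\int_0^1dx\left[\ln\frac{Q_v-i0}{\mu^2}+H(Q_v)\right]+O(\lambda^3)\,,
\ee
where the constant has been absorbed in the renormalization scale $\mu$.

This amplitude determines $H$. Suppose that two admissible form factors, differing by $\delta H$, give the same amplitude up to a constant. Put
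\be
b(v)=\int_0^1dx\,\delta H(Q_v)=\sum_{l\geq0}\frac{l!}{(2l+1)!}\,\delta H^{(l)}(m^2)\,(-v)^l\,.
\ee
Then $b(s)+b(t)+b(4m^2-s-t)$ is constant, and applying $\partial_s\partial_t$ shows that $b''=0$. So $\delta H$ is affine. Condition (\ref{adm}) and $\delta H(0)=0$ force it to vanish.

\section{Graviton amplitudes in four dimensions}\label{grav}

For pure gravity, with $\kappa^2=8\pi G$, we take
\be
\Sl=-\frac1{2\kappa^2}\int\!\sqrt g\,R\,,\qquad (h,h)=\frac1{4\kappa^2}\int\!\sqrt g\left[h_{\mu\nu}h^{\mu\nu}-\tfrac12(h^\mu{}_\mu)^2\right].
\ee
Then $E_{\mu\nu}=2R_{\mu\nu}$, and (\ref{action}) is NLQG with equal form factors in the spin-2 and spin-0 sectors,
\be\label{nlqg}
S=\frac1{2\kappa^2}\int\!\sqrt g\left[-R+G^{\mu\nu}\,\frac{e^{H(\Delta)}-1}{\Delta}\,R_{\mu\nu}\right]+\cV\,.
\ee
We renormalize so that flat space remains a solution and $G$ is the physical Newton constant. This also absorbs the rescaling in Theorem \ref{th3}. External momenta and polarizations are four-dimensional and generic.

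Let $\Delta_L$ be the Lichnerowicz operator on symmetric tensors, and let $\Delta_1$ and $\Delta_0$ be $-\nabla^2$ on vectors and scalars. In appendix \ref{appB} we show that
\be\label{Wf}
W_H=w[H]+O(E)\,,\qquad w[f]:=\tfrac12\Tr f(\Delta_L)-\tfrac12\Tr f(\Delta_1)\,.
\ee
For $f(z)=\ln(z+m^2)$, the functional $w[f]$ is the one-loop action of $10-4=6$ states of mass $m$: a spin-2 field, coupled like a Kaluza--Klein graviton, and a real scalar. Call $\cM_n^{\rm mass}(m^2)$ the $n$-graviton amplitude that it generates, with the same renormalization conditions. It is an amplitude of an ordinary local theory and does not involve $H$.

\begin{thm}\label{th4}
For admissible $H$, any $n$ and any helicities, the one-loop amplitudes of (\ref{nlqg}) are
\be\label{contour}
\cM_n^{(1)}=\cM^{(1)}_{n,\rm Einstein}-\oint\frac{dz}{2\pi i}\,H'(z)\,\cM_n^{\rm mass}(-z)\,,
\ee
where the contour is any sufficiently large anticlockwise circle.
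\end{thm}

\noindent{\bf Proof.} Both $\Delta_L$ and $\Delta_1$ have the form $-\partial^2+u$, where every term of $u$ contains two derivatives in total. Apply (\ref{trace}) and expand in the external momenta. The part of degree $2d$ is separately covariant. By homogeneity and after angular averaging, it is a sum of the integrals
\be\label{moments}
\int_0^\infty dy\;y^{r+1}f^{(r+d)}(y)=(-1)^r(r+1)!\,f^{(d-2)}(0)\,,\qquad d\geq3\,,\quad r\geq0\,,
\ee
with coefficients independent of $f$. For $f=H$ and for $f=\ln(z+m^2)$ we have $f^{(j)}(y)=O(y^{-j})$ when $j\geq1$. So these integrals converge, and the integrations by parts leave no term at infinity. Therefore
\be\label{series}
w[f]=w_{\leq4}[f]+\sum_{l\geq1}f^{(l)}(0)\,w_l\,,
\ee
where $w_l$ is a local invariant with $2l+4$ derivatives that does not depend on $f$, and $w_{\leq4}$ has at most four derivatives. For $f=H$ the series converges for all momenta, since the vertices are entire. For the logarithm it converges when $|m^2|$ is large.

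The terms $\int\!\sqrt g$ and $\int\!\sqrt g\,R$ in $w_{\leq4}$ are removed by the renormalization conditions. The remaining ones are $O(E^2)$ or the Gauss--Bonnet density, which is a total derivative for four-dimensional external states. Hence $w_{\leq4}$ does not contribute. The $O(E)$ terms in (\ref{Wf}) drop out as in Theorem \ref{th3}. By linearity,
\be
\cM_n[W_H]=\sum_{l\geq1}H^{(l)}(0)\,\cM_n[w_l]\,,\qquad
\cM_n^{\rm mass}(-z)=-\sum_{l\geq1}\frac{(l-1)!}{z^l}\,\cM_n[w_l]\,.
\ee
Integrating the second series against $-H'(z)$ gives the first. \qedsymbol

\medskip
The integral in (\ref{contour}) is elementary on Feynman-parameter representations. It sends polynomials in $m^2$ to zero and acts on logarithms as
\be\label{subst}
m^{2r}\ln\left(1+\frac Q{m^2}\right)\;\longrightarrow\;\int_0^Qdz\,(-z)^rH'(z)\,,
\ee
where $Q$ now contains no mass. Its action on triangles and boxes follows by differentiating in $Q$. Four-graviton amplitudes with massive particles up to spin 2 in the loop are given for all helicities in \cite{BKZ}. Here we work out the all-plus case, for which we need two known results.

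First, on a self-dual background the nonzero spectra of $\Delta_1$ and $\Delta_L$ consist of four and ten copies of that of $\Delta_0$ \cite{HP,CD}. Accordingly, every bosonic state in the loop contributes to the all-plus amplitude like a real scalar \cite{BKZ}, and $\cM_4^{\rm mass}=6\cM_4^{\rm scalar}$.

Second, for a minimally coupled real scalar \cite{DN,BKZ},
\be\label{scalarloop}
\cM_4^{\rm scalar}(m^2)=\cN\left[\,\sum_{\rm boxes}\int d^3x\,\frac{m^8}{(m^2+Q)^2}-\frac{m^4}2-\frac{s^2+t^2+u^2}{240}\right],
\ee
where
\be
\cN=4G^2\left(\frac{[12][34]}{\langle12\rangle\langle34\rangle}\right)^2,\qquad Q=-a\,x_1x_3-b\,x_2x_4\,,
\ee
and the sum runs over $(a,b)=(s,t),(t,u),(u,s)$. The one-loop amplitude of Einstein gravity is $2\cM_4^{\rm scalar}(0)$.

\begin{thm}\label{th5}
For admissible $H$ and any $\cV$, the one-loop all-plus amplitude of (\ref{nlqg}) is
\be\label{allplus}
\cM_4^{(1)}=-\cN\left[\frac{s^2+t^2+u^2}{120}+6\,\cB\right],\qquad
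\cB=\sum_{\rm boxes}\int d^3x\;\frac{d}{dQ}\big[Q^4H'(Q)\big]\,.
\ee
It has the following properties.
\begin{enumerate}
\item[(i)] It determines $H$. In particular, it equals Einstein's amplitude only if $H=0$.
\item[(ii)] Let $H$ be given by (\ref{ein}) and let $s\to\infty$ at fixed angle. If $\deg p$ is even, the ratio to Einstein's amplitude tends to $1+3\gamma$. If $\deg p$ is odd, its modulus grows at least as $\exp(c\,s^{\deg p})$ for some $c>0$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof.} Insert $6\cM_4^{\rm scalar}(-z)$ in (\ref{contour}). The only singularity is the double pole of $z^4/(z-Q)^2$, and its residue gives (\ref{allplus}).

(i) Write $H=\sum_{l\geq1}H_lz^l$. Then
\be\label{Bseries}
\cB=\sum_{l\geq1}(-1)^l\,l(l+3)\,H_l\,\sigma_{l+2}\,,\qquad \sigma_N=\sum_{\rm boxes}\int d^3x\,(-Q)^N\,.
\ee
Since $\sigma_N$ is homogeneous of degree $N$, each $H_l$ can be read off from $\cB$ provided that no $\sigma_N$ with $N\geq3$ vanishes identically on $s+t+u=0$. For even $N$ this is clear, as the integrand is nonnegative. For odd $N$, Dirichlet's integral gives
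\be\label{sigma}
\sigma_N=\frac{N!}{(2N+3)!}\sum_{\rm boxes}\sum_{j=0}^Nj!\,(N-j)!\,a^jb^{N-j}\,.
\ee
Set $s=1$ and $u=-1-t$. The derivative of the double sum at $t=0$ is
\be
2(N-1)!-2N\cdot N!+\sum_{j=1}^{N-1}(-1)^j\,j\cdot j!\,(N-j)!\,.
\ee
In the last sum $j!(N-j)!\leq(N-1)!$, so it is at most $\frac12(N-1)N!$. The derivative is therefore negative, and $\sigma_N\not\equiv0$.

(ii) The integrand of $\cB$ is
\be
\beta(Q)=\alpha\left[(1-e^{-p})\left(\frac{Q^4p'}{p}\right)'+e^{-p}\,\frac{Q^4p'^2}{p}\right].
\ee
The ratio $\beta/Q^2=4QH'+Q^2H''$ is continuous, and it tends to $3\gamma$ in any real direction in which $p\to+\infty$. For even degree it is thus bounded on the real line. Equation (\ref{sigma}) gives $\sigma_2=(s^2+t^2+u^2)/720$, so by dominated convergence
\be
\frac{\cB}{s^2+t^2+u^2}\;\longrightarrow\;\frac{3\gamma}{720}\,.
\ee
Substituting in (\ref{allplus}) yields the ratio $1+3\gamma$.

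For odd degree, both terms of $\beta$ are negative at large negative $Q$, where $\beta\leq-e^{|p(Q)|}$. Moreover $\beta\leq{\rm const}\,(1+Q^2)$ on the whole real line. In the $(s,t)$ box, $Q\leq-s/8$ on a fixed open set of parameters near $x_1=x_3=\frac12$. This region gives the exponential growth, and the rest cannot cancel it. \qedsymbol

\medskip
From (\ref{sigma}), $\sigma_3=stu/2016$ and $\sigma_4=(s^2+t^2+u^2)^2/75600$. At low energies we therefore have
\be
\cM_4^{(1)}=-\cN\left[\frac{s^2+t^2+u^2}{120}-\frac{H_1}{84}\,stu+\frac{H_2}{1260}\,(s^2+t^2+u^2)^2+\dots\right].
\ee

We close with a check of (\ref{Wf}). On Ricci-flat spaces, the heat-kernel coefficients of $\frac1{180}R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ are $190$ for $\Delta_L$ and $-11$ for $\Delta_1$ \cite{CD}. Einstein gravity has $190+22=212$. Since $H\sim\gamma\ln z$, the logarithmic divergence of (\ref{nlqg}) has coefficient $(212+201\gamma)/180$. For $\gamma=1$ the ultraviolet limit is Stelle gravity. Its known Weyl-squared and Gauss--Bonnet coefficients \cite{AB} combine to $\frac{133}{20}-\frac{196}{45}=\frac{413}{180}$, in agreement with this formula.

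\section{Conclusions}

The equality of tree amplitudes found in \cite{MC} is the lowest order of an all-loop relation. The theory (\ref{action}) is the local theory written in new variables, and the two differ at the quantum level by the Jacobian (\ref{J}) of an entire map. At one loop this Jacobian reduces to $\frac12\Tr H(\Delta)$, whatever the potential $\cV$.

The form factor, which drops out of every tree amplitude, can be reconstructed in full from a single one-loop four-point amplitude, both in $\phi^4$ theory and in gravity. The improved convergence of Euclidean integrals does not soften the physical amplitude. For the form factors (\ref{ein}) of even degree, the all-plus amplitude still grows as $G^2s^2$, with a coefficient $1+3\gamma$ times that of general relativity. For odd degree it grows exponentially, although Euclidean power counting makes no distinction between the two cases.

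Our results have the following limits. Beyond one loop, Theorem \ref{th2} is an identity between integrands, which we have turned into an identity between convergent regularized integrals only for scalar fields. We have not studied the removal of the regulator at those orders. The explicit formulae require (\ref{adm}) and (\ref{Kcond}), which exclude exponential form factors, and we have not included fermions. They also do not apply to the version of NLQG in which the form factors depend on $\Box$ instead of the Hessian, since that changes the action at order $E^2$. A natural next step is the two-loop amplitude, the first in which $\cV$ can appear.

\appendix

\section{Convergence and analyticity of the loop integrals}\label{appA}

By (\ref{Kcond}), the resolvent $(w-K(k))^{-1}$ is a polynomial in $w$ and $k$ divided by $w\prod_a(w-k^2-m_a^2)$. By (\ref{cauchy}) and the construction in Theorem \ref{th1}, all the vertices we have used are then finite sums of products of polynomials and divided differences
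\be\label{dd}
\oint\frac{dw}{2\pi i}\,\frac{w^lf(w)}{(w-z_0)\cdots(w-z_j)}=\int d^jx\;\big(w^lf\big)^{(j)}\Big(\sum_ix_iz_i\Big)\,,\qquad f\in\{A^{\pm1},q,F,H\}\,.
\ee
Each node $z_i$ is either $0$ or $k_i^2+m_a^2$, where $k_i$ is a sum of momenta. By (\ref{adm}), each $f$ has an asymptotic expansion in the sector in powers of $w^{1/2}$, with one logarithm if $f=H$.

\paragraph{Scalar fields at all loops.} We smear the interactions, in the spirit of \cite{KW}. With $\varepsilon>0$, replace $U(\phi)$ by $U(e^{-\varepsilon K}\phi)$ in $\Sl$, and build $E$, $\Delta$ and $S$ from the smeared action. Apply the same factor $e^{-\varepsilon K}$ to each argument of $\cV$. Theorems \ref{th1} and \ref{th2} hold unchanged, since their proofs only need $\Sl$ and $\cV$ to be regular. The original vertices are recovered as $\varepsilon\to0$.

Every integrand in (\ref{master}) and (\ref{div}), including those of $J$, is now associated with a graph built from the smeared vertices of $U$ and $\cV$. Every internal line of this graph ends on such a vertex and so carries a Gaussian factor. The line momenta span the space of loop momenta, so the product of these factors decays in all directions. The other factors are massive propagators, polynomials and divided differences.

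For real loop momenta and bounded complex external momenta, the nodes lie in a convex parabolic region around the positive axis. Outside a compact set, this region lies within any given smaller sector. Cauchy's estimates and the right-hand side of (\ref{dd}) then show that the divided differences are polynomially bounded. Hence all Euclidean integrals converge absolutely, and loop momenta can be relabelled. The integrands of $J$ contain no propagators, so their integrals converge locally uniformly for all complex external momenta and are entire.

\paragraph{Dimensional regularization at one loop.} We now set $\varepsilon=0$ and allow gauge fields and gravity. Let $k$ be the real loop momentum and let the external momenta range over a bounded complex set. As $|k|\to\infty$, each node either stays bounded or equals $k^2+O(|k|)$.

Split the contour in (\ref{dd}) into a fixed circle around the bounded nodes and a circle $|w-k^2|=\delta\,k^2$, with $\delta$ small enough that it lies in the sector. On the first circle, expand the denominators containing large nodes in $1/|k|$. On the second, rescale $w$ by $k^2$ and insert the asymptotic expansion of $f$. We obtain a uniform asymptotic expansion of the integrand in integer powers of $|k|$, possibly times $\ln|k|$. Its coefficients are polynomial in $k/|k|$ and entire in the external momenta.

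This is what dimensional regularization requires. One subtracts finitely many terms for $|k|>1$ and integrates them by continuation in $D$, while the remainder converges locally uniformly. Total derivatives integrate to zero, so $k$ can be shifted. The resulting vertices of $J$, $W_H$ and $Y$ are meromorphic in $D$ and entire in the external momenta. Diagrams with propagators have the same kind of expansion at large $k$, and at finite $k$ they have only the poles of the local propagators.

\section{The trace of the form factor in gravity}\label{appB}

Define
\be
(\cD\xi)_{\mu\nu}=\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu\,,\qquad (\cC h)_\nu=-\nabla^\mu h_{\mu\nu}+\tfrac12\nabla_\nu h^\mu{}_\mu\,.
\ee
The variation of the Ricci tensor, diffeomorphism invariance, the Bianchi identity and the commutator of covariant derivatives give, respectively,
\be\label{ids}
\Delta_L=\Delta+\cD\cC+O(E)\,,\qquad \Delta\cD=O(E)\,,\qquad \cC\Delta=O(E)\,,\qquad \cC\cD=\Delta_1+O(E)\,.
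\ee
In flat space these imply $K(K-k^2)=0$, which is (\ref{Kcond}).

Put $X=\Delta$, $Z=\cD\cC$ and $R_X=(w-X)^{-1}$. Direct multiplication shows that
\be
(w-X-Z)\left(R_X+R_Z-\frac1w\right)=1-\frac1w\big(ZXR_X+XZR_Z\big)\,.
\ee
Both $XZ$ and $ZX$ are $O(E)$ by (\ref{ids}). Multiply on the left by $H(w)R_{X+Z}$ and integrate over $w$. Since $H(0)=0$, we get
\be
H(\Delta_L)=H(\Delta)+H(\cD\cC)+O(E)\,,
\ee
with an error term of the type treated in appendix \ref{appA}. Next, $H(\cD\cC)=\cD\,\tilde H(\cC\cD)\,\cC$, where $\tilde H(z)=H(z)/z$ is entire. Cyclicity then gives $\Tr H(\cD\cC)=\Tr H(\Delta_1)+O(E)$, which proves (\ref{Wf}).

The same result follows in the background gauge commonly used in NLQG \cite{CM24}. On a Ricci-flat background, the Hessian of (\ref{nlqg}) is $\Delta+2\Delta F(\Delta)\Delta=\Delta e^{H(\Delta)}$. Fix the gauge with the condition $\cC h$ and the weight $e^{H(\Delta_1)}$. By (\ref{ids}), the total kinetic operator is
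\be
\Delta\,e^{H(\Delta)}+\cD\,e^{H(\Delta_1)}\,\cC=\Delta_L\,e^{H(\Delta_L)}\,.
\ee
The Faddeev--Popov ghosts contribute $-\Tr\ln\Delta_1$ to the effective action, and the weight contributes $-\frac12\Tr H(\Delta_1)$. The total is
\be
\tfrac12\Tr\ln\Delta_L-\Tr\ln\Delta_1+w[H]\,,
\ee
that is, Einstein's one-loop action plus (\ref{Wf}).

\end{document}
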